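\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Aff}{\mathbb A}
\newcommand{\sHom}{\mathcal H\!om}
\newcommand{\sExt}{\mathcal E\!xt}
\newcommand{\sEnd}{\mathcal E\!nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rdim}{Rdim}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
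\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Orlov's conjecture for toric fibrations over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Rouquier dimension equals Krull dimension for every smooth quasi-projective variety with a torus action of complexity one, and for the blowup of projective space at any finite set of points. Yang's barycentric resolution of the toric diagonal reduces both problems to a sheaf of noncommutative algebras on a curve. We then extend Orlov's theorem on curves to such algebras.
\end{abstract}

\maketitle

\section{Introduction}

This paper proves Orlov's conjecture on Rouquier dimension for varieties swept out by a suitable one-parameter family of toric varieties. The Rouquier dimension $\Rdim X$ is the least $n$ such that every object of $D^b(X)$ can be built from one fixed object using sums, shifts, summands, and at most $n$ cones. For $X$ smooth and quasi-projective, Rouquier showed that $\dim X\leq \Rdim X\leq 2\dim X$ \cite{Rou08}, and Orlov conjectured that $\Rdim X=\dim X$ \cite{Orl09}.

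Two general cases of the conjecture are the starting point here. The first is that of curves, which Orlov settled using Harder--Narasimhan filtrations \cite{Orl09}. The second is that of toric varieties, due to Favero--Huang \cite{FH23} and Hanlon--Hicks--Lazarev \cite{HHL24} after low-dimensional results of Bai--C\^ot\'e \cite{BC23}. Other known cases include varieties with suitable tilting objects \cite{BF12}, certain products \cite{SY16}, and certain blowups of projective spaces, among them the blowup of $\PP^2$ in nine points \cite{Pir23}.

Fix an algebraically closed field $k$ of any characteristic. The first part of our main theorem contains both smooth curves and smooth quasi-projective toric varieties. The second places no restriction on the dimension or on the number and position of the points.

\begin{theorem}
\label{thm:main}
Let $X$ be a smooth quasi-projective variety. Then $\Rdim X=\dim X$ in each of the following cases.
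\begin{enumerate}
\item $X$ carries an action of a torus whose general orbits have codimension one.
\item $X$ is the blowup of $\PP^d$ at a finite set of distinct points.
\item $X$ is a projective bundle over a smooth projective curve, or is obtained from one by blowing up finitely many linear subspaces lying in distinct fibers.
\end{enumerate}
\end{theorem}

To our knowledge, each of the three cases was open. All follow from one statement about fibrations, in which the torus may change from one chart of the base to the next.

\begin{definition}
\label{def:fibration}
A \emph{toric model} is a smooth toric variety $Z$ with a projective toric morphism $Z\to\Aff^1$ induced by a surjection of cocharacter lattices. A morphism $f\colon Y\to C$ from a variety to a smooth projective curve is a \emph{toric fibration} if every closed point $q\in C$ has a \emph{chart}. This consists of an affine open neighborhood $U$ of $q$, an \'etale map $t\colon U\to\Aff^1$ with $t^{-1}(0)=\{q\}$, a toric model $Z$, and an isomorphism $f^{-1}(U)\cong Z\times_{\Aff^1}U$ over $U$.
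\end{definition}

Such a $Y$ is smooth and proper, but its fibers may be reducible and nonreduced.

\begin{theorem}
\label{thm:fibration}
Let $X$ be a smooth variety of dimension $d$ and let $Y\to C$ be a toric fibration with $\dim Y=d$. Suppose that an open subset of $Y$ admits a proper surjective morphism to $X$ whose degree is nonzero in $k$. Then $\Rdim X=d$.
\end{theorem}

A resolution of the diagonal of $Y$ cannot prove this by itself. Already on a curve of positive genus, two cones are needed to build the diagonal from an external product \cite{Ola21}. Nor is it enough to apply the two known cases in succession: for the product of a curve and a toric variety, that gives only $\Rdim\leq 2d-1$. Our approach is to move the entire toric direction into the coefficients, and then work on the curve.

\begin{theorem}
\label{thm:algebra}
Let $Y\to C$ be a toric fibration with $\dim Y=d$. There is a sheaf of $\cO_C$-algebras $\cA$, locally free of finite rank, whose stalks at closed points have global dimension at most $d$, together with an essentially surjective exact functor $D^b(\cA)\to D^b(Y)$.
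\end{theorem}

The key to Theorem~\ref{thm:algebra} is Yang's construction of toric diagonal modules \cite[Section~3]{JY26}. Yang subdivides a ceiling stratification $\psi$ barycentrically, labels a chain of cells by the values of $\psi$ at its two ends, and deduces exactness from convexity. We need two features of this construction. The complex is exact before sheafification, and both labels lie in the image of $\psi$. Together they turn it into a projective bimodule resolution of length $d$. Closely related algebras and bounds on their global dimension appear in \cite{FMS19,FH25,BBB25}.

The second half of the proof involves no toric geometry.

\begin{theorem}
\label{thm:curve}
Let $C$ be a smooth projective curve and let $\cA$ be a sheaf of $\cO_C$-algebras which is locally free of finite rank. If $n\geq1$ and the stalk of $\cA$ at every closed point has global dimension at most $n$, then $\Rdim D^b(\cA)\leq n$.
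\end{theorem}

For $\cA=\cO_C$ this is Orlov's theorem. His argument splits a complex into its cohomology sheaves, which is not possible when $n\geq 2$. We keep his idea of cutting a sheaf into a positive and a negative part, but use it to divide the shift $[1]$ into many small steps, as in a slicing \cite{Bri07}. A morphism invisible to the generator then advances the resulting filtration by almost a full shift. The conclusion is modeled on Olander's theorem that, on a smooth variety of dimension $n$, any $n+1$ morphisms vanishing on cohomology sheaves compose to zero \cite{Ola23}. That theorem yields the conjectured bound with countably many generators. The finer filtration lets us use only one.

\section{Background}
\label{sec:background}

Varieties are integral and separated. Modules are right modules unless stated otherwise, and $D^b(X)$ and $D^b(\cA)$ denote bounded derived categories of coherent modules.

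\subsection*{Rouquier Dimension and Ghosts}

Let $G$ be an object of a $k$-linear triangulated category $\cD$. Write $\langle G\rangle_0$ for the summands of finite direct sums of shifts of $G$. Write $\langle G\rangle_{i+1}$ for the summands of objects $F$ lying in a triangle $F'\to F\to F''$ with $F'\in\langle G\rangle_i$ and $F''\in\langle G\rangle_0$. Then $\Rdim\cD$ is the least $n$ such that $\cD=\langle G\rangle_n$ for some $G$.

We use three standard facts.
\begin{enumerate}
\item[(R1)] If $\cD\to\cD'$ is exact and every object of $\cD'$ is a summand of an object in its image, then $\Rdim\cD'\leq\Rdim\cD$. This follows from the definition.
\item[(R2)] Every variety $X$ satisfies $\Rdim X\geq\dim X$ \cite[Section~7]{Rou08}.
\item[(R3)] If $H$ is a very ample line bundle on a smooth quasi-projective variety $X$, then any $\dim X+1$ consecutive powers of $H$ generate $D^b(X)$ as a thick subcategory \cite[Theorem~4]{Orl09}.
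\end{enumerate}

A morphism $F\to F'$ is a \emph{$G$-ghost} if its composite with every morphism $G[i]\to F$ is zero. Ghosts form a two-sided ideal which is stable under shifts. The following converse to the ghost lemma is well known.

\begin{lemma}
\label{lem:ghost}
Suppose that $\bigoplus_i\Hom(G[i],F)$ is finite dimensional for every $F\in\cD$. If every composite of $n+1$ $G$-ghosts is zero, then $\cD=\langle G\rangle_n$.
\end{lemma}
\begin{proof}
Starting from $F_0=F$, let $F_{j+1}$ be the cone of the evaluation map
\[G_j:=\bigoplus_i\Hom(G[i],F_j)\otimes_k G[i]\longrightarrow F_j.\]
Each $F_j\to F_{j+1}$ is a ghost. By the octahedral axiom, the fiber of $F\to F_{n+1}$ is an iterated extension of $G_0,\ldots,G_n$, so it lies in $\langle G\rangle_n$. As $F\to F_{n+1}$ is zero, $F$ is a summand of this fiber.
\end{proof}

\subsection*{Aisles}

We specify a $t$-structure by its \emph{aisle} $\cU=\cD^{\leq0}$, and we write $\cU^\perp=\cD^{\geq1}$ for the objects receiving no nonzero morphism from $\cU$. Let $(\cT,\cF)$ be a torsion pair in an abelian category. By \cite{HRS96}, the bounded derived category has a bounded $t$-structure with
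\begin{equation}
\label{eq:tilt}
\begin{aligned}
\cV&=\{F : \cH^i(F)=0\text{ for }i>0,\ \cH^0(F)\in\cT\},\\
\cV^\perp&=\{F : \cH^i(F)=0\text{ for }i<0,\ \cH^0(F)\in\cF\}.
\end{aligned}
\end{equation}

\subsection*{Toric Models and the Ceiling Stratification}

Let $Z$ be a toric model of dimension $d$, with character lattice $M$, primitive ray generators $u_1,\ldots,u_r$, and invariant divisors $D_1,\ldots,D_r$. The support of its fan is a half-space. The cones in the bounding hyperplane define a smooth projective toric variety $Z_0$, and $Z$ is the product of $Z_0$ with the base over $\Aff^1\setminus\{0\}$.

Embed $M_\RR$ in $\RR^r$ by $p\mapsto(\langle p,u_\rho\rangle)_\rho$, so that $\Pic Z=\ZZ^r/M$, and order $\ZZ^r$ componentwise. For $a\in\ZZ^r$, regard
\[L_a=\cO_Z\Big(-\sum_\rho a_\rho D_\rho\Big)\]
as a subsheaf of the function field. Then $L_a\subseteq L_b$ whenever $a\geq b$, and the character $\chi^m$ gives an isomorphism $L_a\to L_{a+m}$. The maps $L_a\subseteq L_{b'}\cong L_b$, for $b'\in b+M$ with $b'\leq a$, form a basis of $\Hom(L_a,L_b)$.

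The hyperplanes $p_\rho=j$, for $j\in\ZZ$, divide $M_\RR$ into relatively open bounded polytopes, which we call \emph{cells}. The lattice $M$ acts freely on the cells with finitely many orbits. Write $\sigma\prec\sigma'$ if $\sigma$ is a proper face of $\sigma'$. The \emph{ceiling stratification} is
\[\psi\colon M_\RR\to\ZZ^r,\qquad \psi(p)=\lceil p\rceil.\]
It is $M$-equivariant and constant on cells, and $\sigma\prec\sigma'$ implies $\psi(\sigma)\leq\psi(\sigma')$. Let $\Psi$ be its image. The classes of the $L_a$ with $a\in\Psi$ form the finite \emph{Bondal--Thomsen collection} $\Theta_Z$. Equivalently,
\begin{equation}
\label{eq:zonotope}
\Theta_Z=\Pic Z\cap\sum_\rho(-1,0]\cdot[D_\rho]\subseteq (\Pic Z)_\RR.
\end{equation}
The same definitions apply to $Z_0$.

\section{Bimodule Resolutions from Subdivision}
\label{sec:subdivision}

Fix a toric model $Z$ of dimension $d$. Let $P$ be a finite direct sum of line bundles from $\Theta_Z$ in which every member of $\Theta_Z$ occurs, and set $\Lambda=\End(P)$. The goal of this section is the local form of Theorem~\ref{thm:algebra}.

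\begin{proposition}
\label{prop:local}
The algebra $\Lambda$ has global dimension at most $d$. If $F$ is a globally generated line bundle with $\Ext^{i}(P,F)=0$ for all $i>0$, then the evaluation map
\[\RHom(P,F)\otimes^{L}_\Lambda P\longrightarrow F\]
is an isomorphism.
\end{proposition}

Changing the multiplicities in $P$ changes $\Lambda$ by a Morita equivalence compatible with evaluation. We may therefore assume that every multiplicity is one. Then $\Lambda$ has a basis consisting of the $M$-orbits $[b,a]$ of pairs $b\leq a$ in $\Psi$. Multiplication is given by $[c,b][b,a]=[c,a]$, and the idempotent of the summand $L_a$ is $e_a=[a,a]$.

The $j$-simplices of the barycentric subdivision of $M_\RR$ are the chains of cells $\tau=(\sigma_0\prec\cdots\prec\sigma_j)$. Following \cite{JY26}, we attach to $\tau$ the two labels $\psi(\sigma_0)$ and $\psi(\sigma_j)$.

\begin{definition}
Let $B_j$ be the $\Lambda$-bimodule
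\[B_j=\bigoplus_{\tau}\Lambda e_{\psi(\sigma_0)}\otimes_k e_{\psi(\sigma_j)}\Lambda,\]
where $\tau$ runs over the $M$-orbits of $j$-simplices. It has a basis consisting of the $M$-orbits $[b,\tau,a]$ of triples with $a,b\in\Psi$, $b\leq\psi(\sigma_0)$, and $\psi(\sigma_j)\leq a$. Define
\[\partial[b,\tau,a]=\sum_{i=0}^j(-1)^i[b,\tau\setminus\sigma_i,a],\]
and define $B_0\to\Lambda$ by $[b,\sigma_0,a]\mapsto[b,a]$.
\end{definition}

This is a complex of projective bimodules of length $d$. Its exactness comes from the convexity argument of \cite[Proposition~3.6]{JY26}, which we give in a form that allows unbounded sets.

\begin{lemma}
\label{lem:convex}
Let $W\subseteq M_\RR$ be a nonempty convex union of cells. The simplicial complex $\Delta_W$ of chains of cells contained in $W$ is contractible.
\end{lemma}
\begin{proof}
Realize $\Delta_W$ inside the barycentric subdivision. It lies in $W$ by convexity. A point $p\in W$ is a convex combination, with positive coefficients, of the barycenters of a unique chain $\sigma_0\prec\cdots\prec\sigma_j$. Since $p\in\sigma_j$, we have $\sigma_j\subseteq W$. We can therefore discard the coefficients of the cells outside $W$ and rescale the rest to have sum one. This defines a continuous retraction of the contractible space $W$ onto $\Delta_W$.
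\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
As a complex of vector spaces, $B_\bullet\to\Lambda$ is a direct sum over the orbits $[b,a]$. The summand for $[b,a]$ is the augmented chain complex of $\Delta_W$, where
\[W=\{p: b\leq\psi(p)\leq a\}=\{p: b_\rho-1<p_\rho\leq a_\rho\text{ for all }\rho\}.\]
This set is convex, and it is nonempty because $a\in\Psi$. By Lemma~\ref{lem:convex}, $B_\bullet$ resolves $\Lambda$. The augmented complex is split exact as a complex of left modules. Hence $E\otimes_\Lambda B_\bullet$ is a projective resolution of any right module $E$, which proves the first claim.

For the second claim, write $F=L_\beta$. By hypothesis $\RHom(P,F)=\Hom(P,F)$, so the derived tensor product is computed by the complex with terms
\[\Hom(P,L_\beta)\otimes_\Lambda B_j\otimes_\Lambda P\cong\bigoplus_{\tau\,:\,\psi(\sigma_0)\geq\beta}L_{\psi(\sigma_j)}.\]
The sum on the right runs over simplices, not over their orbits. The differentials and the evaluation map to $L_\beta$ are signed sums of inclusions.

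Take sections over the affine open set of a maximal cone $\gamma$, and pass to the component of weight $m\in M$. The result is the chain complex of $\Delta_W$ for the convex set
\[W=\{p:\psi(p)\geq\beta,\text{ and }\psi(p)_\rho\leq m_\rho\text{ for the rays }\rho\text{ of }\gamma\}.\]
The corresponding component of $L_\beta$ is $k$ if $m_\rho\geq\beta_\rho$ for all rays of $\gamma$, and is zero otherwise. In the second case $W$ is empty. In the first case, global generation provides $m_\gamma\in M$ with $m_\gamma\geq\beta$ and with equality on the rays of $\gamma$. Then $m_\gamma\in W$, so $\Delta_W$ is contractible by Lemma~\ref{lem:convex}. Thus the complex resolves $L_\beta$.
\end{proof}

\begin{example}
\label{ex:conic}
Let $Z$ be the blowup of $\PP^1\times\Aff^1$ at a torus-fixed point, with rays $(1,0)$, $(-1,0)$, $(0,1)$, $(1,1)$. Then
\[\psi(x,y)=(\lceil x\rceil,\lceil -x\rceil,\lceil y\rceil,\lceil x+y\rceil).\]
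Modulo $M$ its values are $(0,0,0,0)$, $(1,0,0,0)$, and $(1,0,0,1)$. If $E$ is the exceptional curve and $H$ is the pullback of a point of $\PP^1$, then $\Theta_Z=\{\cO,\cO(E-H),\cO(-H)\}$. The last two bundles become isomorphic away from the singular fiber.
\end{example}

\section{Gluing over the Curve}
\label{sec:gluing}

Now fix a toric fibration $f\colon Y\to C$ with $\dim Y=d$. The tori of different charts need not agree, so the complexes $B_\bullet$ need not glue. It is enough to glue the line bundles.

\begin{lemma}
\label{lem:glue}
There is a finite direct sum of line bundles $P$ on $Y$ with the following property. Every closed point of $C$ has a chart $f^{-1}(U)\cong Z\times_{\Aff^1}U$ on which $P$ is the pullback of a direct sum of members of $\Theta_Z$, with every member occurring.
\end{lemma}
\begin{proof}
Let $K=k(C)$, let $Y_K$ be the generic fiber, and put $Y_q=Y\times_C\Spec\cO_{C,q}$. Choose a chart at each closed point $q$, and let $\Theta_q\subseteq\Pic Y_q$ be the pullback of $\Theta_Z$.

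The chart identifies $Y_K$ with $Z_0\times\Spec K$, and hence $\Pic Y_K$ with $\Pic Z_0$. Restriction to $Y_K$ forgets the coefficients of the rays outside the fan of $Z_0$. Since $M$ surjects onto the character lattice of $Z_0$, restriction maps $\Theta_q$ onto $\Theta_{Z_0}$.

We claim that $\Theta_K:=\Theta_{Z_0}\subseteq\Pic Y_K$ does not depend on the chart. Counting monomials in the Cox ring of $Z_0$ gives
\[\sum_{\alpha\in\Pic Y_K}h^0(Y_K,\alpha)\,z^\alpha=\prod_{\rho}\big(1-z^{[D_\rho]}\big)^{-1},\]
where $\rho$ runs over the rays of $Z_0$. By induction on the degree with respect to an ample class, the left side determines the multiset of classes $[D_\rho]$. By \eqref{eq:zonotope}, this multiset determines $\Theta_K$.

The kernel of $\Pic Y_q\to\Pic Y_K$ is generated by the components of the fiber over $q$. Choose a nonempty finite set $S\subseteq C$ outside of which all fibers are integral. For $q\notin S$, restriction is injective and identifies $\Theta_q$ with $\Theta_K$.

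Consider the finitely many tuples $(L_q)\in\prod_{q\in S}\Theta_q$ whose entries have the same restriction to $Y_K$. For each tuple, extend that restriction to a line bundle on the smooth variety $Y$. After twisting by components of the fibers over $S$, the extension restricts to $L_q$ for every $q\in S$. Let $P$ be the direct sum of the resulting line bundles.

Since every $\Theta_q\to\Theta_K$ is surjective, the classes of the summands of $P|_{Y_q}$ are exactly the members of $\Theta_q$, for every closed point $q\in C$. These finitely many isomorphisms over $Y_q$ extend over a neighborhood of $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
Take $P$ from Lemma~\ref{lem:glue} and set $\cA=f_*\sEnd(P)$. This sheaf is coherent and torsion-free, so it is locally free. On a chart as in the lemma, flat base change gives
\[\cA(U)=\Lambda\otimes_{k[t]}\cO(U),\qquad \cA_q=\Lambda\otimes_{k[t]}\cO_{C,q},\]
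where $\Lambda$ is an algebra as in Proposition~\ref{prop:local}.

Since $\cA_q$ is finite over a Noetherian local ring, its global dimension is the largest projective dimension of a simple module. A simple module $E$ is killed by $t$. It is therefore a module over $\cA_q/t\cA_q=\Lambda/t\Lambda$, and $E\otimes_{k[t]}\cO_{C,q}=E$. Tensoring a projective $\Lambda$-resolution of $E$ of length at most $d$ with the flat $k[t]$-algebra $\cO_{C,q}$ gives a projective $\cA_q$-resolution. So $\cA_q$ has global dimension at most $d$.

In particular, every coherent $\cA$-module has a finite locally projective resolution. As $f$ is proper, we obtain an adjoint pair
\begin{align*}
\Phi&\colon D^b(\cA)\to D^b(Y), & \Phi(E)&=f^{-1}E\otimes^L_{f^{-1}\cA}P,\\
\Gamma&\colon D^b(Y)\to D^b(\cA), & \Gamma(F)&=Rf_*\sHom(P,F).
\end{align*}
It remains to show that the counit $\Phi\Gamma(F)\to F$ is always an isomorphism. This can be checked over each chart $U$. The objects of $D^b(f^{-1}(U))$ with invertible counit form a thick subcategory. Let $H$ be a very ample line bundle on $Z$. By Serre vanishing, Proposition~\ref{prop:local}, and flat base change, this subcategory contains the pullback of $H^j$ for all $j\gg0$. The pullback of $H$ is very ample, so (R3) finishes the proof.
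\end{proof}

We do not claim that $P$ is a relative tilting bundle, and $\Phi$ need not be an equivalence.

\section{Periodic Chains of Aisles}
\label{sec:chains}

We turn to Theorem~\ref{thm:curve}, beginning with a general criterion. In it, $\ell$ is the number of steps into which the shift is divided, and $\delta$ is an error measured in those steps.

\begin{proposition}
\label{prop:chain}
Let $G$ be an object of a triangulated category, and let $n,\delta\geq0$ and $\ell>(n+2)\delta$ be integers. Let $(\cU_s)_{s\in\ZZ}$ be aisles of bounded $t$-structures with $\cU_{s+1}\subseteq\cU_s$ and $\cU_{s+\ell}=\cU_s[1]$. Suppose that for all $s$:
\begin{enumerate}
\item[(a)] every $G$-ghost from an object of $\cU_s$ to an object of $\cU_{s+\ell-\delta}^\perp$ is zero;
\item[(b)] $\Hom(\cU_s^\perp,\cU_{s+n\ell+\delta})=0$.
\end{enumerate}
Then every composite of $n+1$ $G$-ghosts is zero.
\end{proposition}
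\begin{proof}
Write $F_s\to F\to F^s$ for the truncation triangle with $F_s\in\cU_s$ and $F^s\in\cU_s^\perp$. There are unique transition maps $F_{s+1}\to F_s$ over $F$. Since $F_{s+1}$ is also the truncation of $F_s$ with respect to $\cU_{s+1}$, the cone of the transition map lies in $\cU_{s+1}^\perp$.

Let $h\colon F\to E$ be a ghost and put $w=\ell-\delta$. The composite $F_s\to F\to E\to E^{s+w}$ is a ghost, so it vanishes by (a). Hence $h$ lifts to a map $h_s\colon F_s\to E_{s+w}$.

These lifts are compatible. Indeed, $E^{s+w}[-1]$ lies in $\cU_{s-\delta}^\perp\subseteq\cU_s^\perp$, so the map
\[\Hom(A,E_{s+w})\to\Hom(A,E)\]
is injective for every $A\in\cU_s$. Taking $A=F_{s+1}$ shows that $h_s$ and $h_{s+1}$ commute with the transition maps.

Now let $g\colon F\to E$ be a composite of $n+1$ ghosts, and put $v=(n+1)w$. Composing the lifts gives maps $g_s\colon F_s\to E_{s+v}$ which lift $g$ and commute with the transition maps. We prove that $g_s=0$ by descending induction on $s$. For $s\gg0$ we have $F_s=0$. If $g_{s+1}=0$, then $g_s$ vanishes on $F_{s+1}$, so it factors through an object of $\cU_{s+1}^\perp$. Its target lies in $\cU_{s+v}$, and the hypothesis $\ell\geq(n+2)\delta+1$ says exactly that
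\[s+v\geq(s+1)+n\ell+\delta.\]
Thus $g_s=0$ by (b). For $s\ll0$ we have $F_s=F$, and so $g=0$.
\end{proof}

\subsection*{Algebras on a Curve}

Fix $C$, $\cA$, and $n$ as in Theorem~\ref{thm:curve}. Let $\cO(1)$ be the pullback of $\cO_{\PP^1}(1)$ under a finite map $C\to\PP^1$, so that there is an exact sequence
\begin{equation}
\label{eq:pencil}
0\to\cO(-1)\to\cO^{2}\to\cO(1)\to0.
\end{equation}
By Castelnuovo--Mumford regularity, a coherent sheaf $E$ with $H^1(E(-1))=0$ is globally generated. We write $\HH^i$ for hypercohomology on $C$, so that $\Hom(\cA(a),F[i])=\HH^i(F(-a))$ for $F\in D^b(\cA)$.

For $a\in\ZZ$, let $\cT_a$ consist of the coherent $\cA$-modules having a finite filtration whose factors are quotients of $\cA(a)$. Let $\cF_a$ consist of those $E$ with $H^0(E(-a))=0$. Clearly $\Hom(\cT_a,\cF_a)=0$. Every coherent module has a maximal submodule in $\cT_a$, and the quotient by it lies in $\cF_a$. So $(\cT_a,\cF_a)$ is a torsion pair. Modules in $\cF_a$ are torsion-free over $\cO_C$.

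Let $\cV_a$ be the aisle given by \eqref{eq:tilt}. Since $\cA(a+1)$ is a quotient of $\cA(a)^2$, we have $\cV_{a+1}\subseteq\cV_a$. Directly from \eqref{eq:tilt} we also have
\begin{equation}
\label{eq:wrap}
\cV_{a'}[1]\subseteq\cV_a\quad\text{for all }a,a'\in\ZZ.
\end{equation}
The next two lemmas supply conditions (a) and (b). What matters is that their constants depend only on $\cA$ and $\cO(1)$.

\begin{lemma}
\label{lem:cover}
Choose $b\geq0$ with $H^1(\cA(j))=0$ for all $j\geq b$. Every $F\in\cV_a$ lies in a triangle $\cA(a-b-1)^{\oplus m}\to F\to Q$ with $Q\in\cV_{a-2b-2}[1]$.
\end{lemma}
\begin{proof}
After twisting we may assume that $a=b+1$. Since $H^1$ is right exact on a curve, the definition of $\cT_{b+1}$ gives
\[\HH^1(F(j))=H^1(\cH^0(F)(j))=0\quad\text{for }j\geq-1.\]
In particular $\cH^0(F)$ is globally generated. As $C$ is a curve, the map $\HH^0(F)\to H^0(\cH^0(F))$ is surjective. So the evaluation map
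\[R:=\HH^0(F)\otimes_k\cA\longrightarrow F\]
is surjective on $\cH^0$, and its cone $Q$ has $\cH^i(Q)=0$ for $i\geq0$.

By \eqref{eq:pencil} and the vanishing above, $\HH^0(F(j))^2\to\HH^0(F(j+1))$ is surjective for $j\geq0$. By induction, $H^0(R(j))\to\HH^0(F(j))$ is surjective for all $j\geq0$. Since also $H^1(R(b))=0$, the long exact sequence gives
\[H^1(\cH^{-1}(Q)(b))=\HH^0(Q(b))=0.\]
Therefore $\cH^{-1}(Q)(b+1)$ is globally generated, and $\cH^{-1}(Q)$ lies in $\cT_{-b-1}=\cT_{a-2b-2}$.
\end{proof}

\begin{lemma}
\label{lem:vanishing}
There is an integer $e\geq0$ such that $\Hom(\cV_a^\perp,\cV_{a+e}[n])=0$ for all $a$.
\end{lemma}
\begin{proof}
First we claim that a finitely generated $\cA_q$-module $E$ which is torsion-free over $\cO_{C,q}$ has projective dimension at most $n-1$. If $t$ is a uniformizer and $E'$ is finitely generated, there is an exact sequence
\[\Ext^n(E,E')\xrightarrow{\,t\,}\Ext^n(E,E')\to\Ext^{n+1}(E/tE,E')=0,\]
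so the claim follows from Nakayama's lemma. It also holds for left modules, since the left and right global dimensions of a Noetherian ring agree.

For coherent $\cA$-modules $E$ and $E'$, it follows that $\sExt^i_\cA(E,E')$ vanishes for $i>n$ and has finite support for $i=n$. The local-to-global spectral sequence then gives $\Ext_\cA^i(E,E')=0$ for $i>n$. Filtering complexes by their cohomology sheaves, we are reduced to finding $e$ such that $\Ext^n_\cA(E,E')=0$ for all $E\in\cF_a$ and $E'\in\cT_{a+e}$. As $\Ext_\cA^n(E,-)$ is right exact, it suffices to treat $E'=\cA(a+e)$.

Write $(-)^*=\sHom_{\cO_C}(-,\cO_C)$. By the claim, the left module $\cA^*$ has a resolution
\[0\to P_{n-1}\to\cdots\to P_0\to\cA^*\to0\]
by coherent locally projective left modules. Its dual is an exact sequence of right modules
\begin{equation}
\label{eq:coresolution}
0\to\cA\to P_0^*\to\cdots\to P_{n-1}^*\to0.
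\end{equation}
Choose a surjection $\cA(-e_1)^{\oplus m}\to\sHom_\cA(P_{n-1},\cA)$ with $e_1\geq0$. It is locally split. Applying $\sHom_\cA(-,\cA)$ and then $(-)^*$ gives a locally split surjection
\begin{equation}
\label{eq:split}
\cA^*(-e_1)^{\oplus m}\to P_{n-1}^*.
\end{equation}
Finally choose $e_2\geq0$ such that $\omega_C$ embeds in $\cO(e_2)$, and set $e=e_1+e_2$. None of these choices involves $a$ or $E$.

Let $E\in\cF_a$, so that $E$ is locally free over $\cO_C$. By adjunction, $\sExt^i_\cA(E,\cA^*)=\sExt^i_{\cO_C}(E,\cO_C)$, which is $E^*$ for $i=0$ and zero for $i>0$. Each $P_j^*$ is locally a summand of a sum of copies of $\cA^*$. Hence \eqref{eq:coresolution} computes $\sExt^i_\cA(E,\cA)$, and by \eqref{eq:split} the sheaf $\sExt_\cA^{n-1}(E,\cA)$ is a quotient of $E^*(-e_1)^{\oplus m}$. Since $\sExt^n_\cA(E,\cA)=0$, the group
\[\Ext^n_\cA(E,\cA(a+e))=H^1\big(\sExt^{n-1}_\cA(E,\cA)(a+e)\big)\]
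is a quotient of $H^1(E^*(a+e_2))^{\oplus m}$. By Serre duality, $H^1(E^*(a+e_2))$ is dual to
\[H^0(E\otimes\omega_C(-a-e_2))\subseteq H^0(E(-a))=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
With $b$ and $e$ as above, set
\[\delta=\max(2b+2,e),\qquad \ell=(n+2)\delta+1,\qquad G=\bigoplus_{a=0}^{\ell-1}\cA(a-b-1).\]
Define $\cU_{a+j\ell}=\cV_a[j]$ for $0\leq a<\ell$ and $j\in\ZZ$. By \eqref{eq:wrap} this is a decreasing chain of aisles. The same inclusion shows that
\[\cV_s\subseteq\cU_s\ \text{ for }s<\ell,\qquad\text{and}\qquad\cU_s\subseteq\cV_s\ \text{ for }s\geq0.\]

By periodicity, it suffices to check the conditions of Proposition~\ref{prop:chain} for $0\leq s<\ell$, where $\cU_s=\cV_s$. A ghost with source $F\in\cV_s$ factors through the cone $Q$ of Lemma~\ref{lem:cover}, and
\[Q\in\cV_{s-\delta}[1]\subseteq\cU_{s-\delta}[1]=\cU_{s+\ell-\delta}.\]
This gives (a). Condition (b) follows from Lemma~\ref{lem:vanishing}, because
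\[\cU_{s+n\ell+\delta}=\cU_{s+\delta}[n]\subseteq\cV_{s+\delta}[n]\subseteq\cV_{s+e}[n].\]
So every composite of $n+1$ ghosts is zero. Since $C$ is projective, Lemma~\ref{lem:ghost} applies and gives $D^b(\cA)=\langle G\rangle_n$.
\end{proof}

\section{Applications to Orlov's Conjecture}
\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:fibration}]
Theorems~\ref{thm:algebra} and~\ref{thm:curve}, together with (R1), give $\Rdim Y\leq d$. Let $g\colon Y^\circ\to X$ be the given morphism. Restriction $D^b(Y)\to D^b(Y^\circ)$ is essentially surjective, so $\Rdim Y^\circ\leq d$.

The degree of $g$ is nonzero in $k$, so $g$ is finite \'etale over a dense open subset of $X$. Pullback of forms and the trace map give a composite
\[\omega_X\to Rg_*g^*\omega_X\to Rg_*\omega_{Y^\circ}\to\omega_X.\]
This endomorphism of a line bundle is multiplication by $\deg g$ over that open subset, and hence everywhere. So $\cO_X$ is a summand of $Rg_*\cO_{Y^\circ}$. By the projection formula, every $F\in D^b(X)$ is a summand of $Rg_*Lg^*F$, and $Lg^*F$ is bounded because $X$ is smooth. Now (R1) gives $\Rdim X\leq d$, and (R2) gives equality.
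\end{proof}

For torus actions of complexity one, the required fibration comes from the classical toroidal description of such varieties \cite[Chapter~IV]{KKMS73}. We include a direct construction.

\begin{lemma}
\label{lem:complexity-one}
Let $X$ be a smooth quasi-projective variety with a torus action whose general orbits have codimension one. Then some open subset of a toric fibration admits a proper birational morphism to $X$.
\end{lemma}
\begin{proof}
Let $d=\dim X$. By \cite{Sum74}, there is an equivariant locally closed embedding of $X$ in a projective space with a diagonal torus action. Discard the coordinates that vanish identically on $X$, and call the others $y_0,\ldots,y_n$. The weights $m_i$ of the functions $y_i/y_0$ generate a lattice $M_0$ whose rank is the dimension $d-1$ of a general orbit.

Choose Laurent monomials in the $y_i/y_0$ whose weights form a basis of $M_0$. They define a homomorphism $m\mapsto\chi^m$ from $M_0$ to $k(X)^*$, and $y_i/y_0=\phi_i\chi^{m_i}$ with $\phi_i$ invariant. The $\chi^m$ have distinct weights, so they are linearly independent over $K=k(\phi_0,\ldots,\phi_n)$. Thus $k(X)$ is the fraction field of $K[M_0]$, and $K=k(C)$ for a smooth projective curve $C$.

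Let $\Sigma$ be a smooth projective fan refining the normal fan of the convex hull of the $m_i$, and let $Z_0$ be its toric variety. Let $S\subseteq C$ be the set of zeros and poles of the $\phi_i$. For $q\in S$, subdivide the fan $\Sigma\times\RR_{\geq0}$ along the domains of linearity of
\[(u,z)\longmapsto\min_i\big(\langle m_i,u\rangle+z\ord_q\phi_i\big).\]
This is a projective subdivision which leaves the cones of $\Sigma\times\{0\}$ intact. By \cite[Theorem~11.1.9]{CLS11}, it has a smooth projective refinement which also leaves them intact. The result is a toric model $Z_q$ which agrees with $Z_0\times\Aff^1$ away from $0$.

Choose an affine neighborhood $U_q$ of $q$ with $U_q\cap S=\{q\}$, and an \'etale map $t\colon U_q\to\Aff^1$ vanishing exactly at $q$. Gluing the varieties $Z_q\times_{\Aff^1}U_q$ to $Z_0\times(C\setminus S)$ gives a toric fibration $Y\to C$ with $k(Y)=k(X)$.

On $U_q$, each $\phi_i$ is a unit times $t^{\ord_q\phi_i}$, and on $C\setminus S$ it is a unit. By the choice of the fans, on the open set belonging to any cone one of the functions $\phi_i\chi^{m_i}$ divides all of the others. These functions therefore define a birational morphism from $Y$ to the closure of $X$. It is proper, and we restrict it to the preimage of $X$.
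\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case (1) follows from Lemma~\ref{lem:complexity-one} and Theorem~\ref{thm:fibration}.

In case (3), let $d=\dim X$ and fix a closed point $q$ of the base. Trivialize the bundle near $q$ so that the center in the fiber over $q$, if there is one, is a coordinate subspace. The blowup of $\PP^{d-1}\times\Aff^1$ along a coordinate subspace of $\PP^{d-1}\times\{0\}$ is a toric model, and blowing up commutes with \'etale base change. So $X$ is itself a toric fibration.

In case (2) we may assume $d\geq2$. Choose a linear subspace $\Pi\subseteq\PP^d$ of codimension two which misses the given points and all lines joining two of them. The blowup of $\PP^d$ along $\Pi$ is a $\PP^{d-1}$-bundle over $\PP^1$ in which the points lie in distinct fibers. So the blowup of $X$ along $\Pi$ is a toric fibration as in case (3), and Theorem~\ref{thm:fibration} applies.
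\end{proof}

\begin{example}
Let $X$ be the blowup of $\PP^2$ at $r$ distinct points, with exceptional curves $E_i$ and hyperplane class $H$. Blowing up one more general point gives a conic bundle $Y\to\PP^1$ with $r$ singular fibers, each modeled on Example~\ref{ex:conic}. The bundle
\[P=\cO\oplus\cO(-H)\oplus\cO(E_1+\cdots+E_r-H)\]
has the property in Lemma~\ref{lem:glue}. So for every $r$, the algebra $\cA$ can be taken to have rank $9$ on $\PP^1$. Finitely many twists of $P$ by the fiber class generate $D^b(Y)$ with two cones.
\end{example}

Finally, we note what the argument does not reach. Lemma~\ref{lem:cover} uses the vanishing of $H^2$ on the base, and Section~\ref{sec:subdivision} needs every fiber to be toric. We therefore do not prove Orlov's conjecture for a product of two curves of positive genus, or for a general birationally ruled surface whose singular fibers are branched trees.

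\end{document}
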